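\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\reg}{X_0^{\mathrm{reg}}}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\hO}{\hat{\Omega}}

\begin{document}

\title[Degenerations and the weighted Mabuchi functional]{Conformally K\"ahler, Einstein--Maxwell metrics on singular degenerations and boundedness of the weighted Mabuchi functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weighted Mabuchi functional of a compact K\"ahler manifold is bounded below as soon as the manifold degenerates to a semi-log canonical variety whose regular part carries a conformally K\"ahler, Einstein--Maxwell metric, or any weighted cscK metric, of moderate growth. The infimum is computed by that metric. The limit may be reducible, the metric may have cusps, and the K\"ahler class and the weights are arbitrary. The main step is to show that the infimum of the functional passes to the singular fibre. As an application, we decide in which K\"ahler classes of a split ruled surface the Einstein--Maxwell Mabuchi functional is bounded below.
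\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$. A \emph{conformally K\"ahler, Einstein--Maxwell} (cKEM) metric on $X$ is a metric of constant scalar curvature of the form $f^{-2}g$, where $g$ is K\"ahler and $f>0$ is a Killing potential of $g$, see \cite{AM,LeB}.

We treat these metrics in the weighted framework of \cite{L2}. Fix a K\"ahler class $\alpha$ and a compact torus $\T\subset\mathrm{Aut}_{\rm red}(X)$, with a basis $(\xi_a)$ of its Lie algebra $\mathfrak t$. The momentum maps $\mu$ of the $\T$-invariant K\"ahler forms $\omega\in\alpha$ are normalized to have a common image $\Pi\subset\mathfrak t^*$. Let $v>0$ and $w$ be smooth functions on $\Pi$, and put
\[
\Scal_v(\omega):=v(\mu)\Scal_g+2\Delta_g\big(v(\mu)\big)+\sum_{a,b} v_{ab}(\mu)\,g(\xi_a,\xi_b),
\]
where $\Delta_g=d^*d$. The metric is \emph{$(v,w)$-cscK} if $\Scal_v(\omega)=w(\mu)$. Writing $\omega^{[k]}=\omega^k/k!$, we impose the cohomological normalization
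\begin{equation}\label{norm}
\int_X\big(\Scal_v(\omega)-w(\mu)\big)\,\omega^{[n]}=0 .
\end{equation}
The \emph{weighted Mabuchi functional} $\cM$ is defined on invariant K\"ahler forms in $\alpha$, up to a constant, by
\begin{equation}\label{dM}
(d\cM)_\omega(dd^c\dot\phi)=-\int_X\dot\phi\,\big(\Scal_v(\omega)-w(\mu)\big)\,\omega^{[n]}.
\end{equation}
If $f$ is a positive affine function on $\Pi$, $v=f^{1-p}$ and $w=\mathrm{const}\cdot f^{-1-p}$, this is the $(\xi,a,p)$-Mabuchi energy of \cite{L1}. The cKEM problem is the case $p=2n$.

Lahdili \cite[Theorem 1]{L1} proved, for these weights and $\alpha=2\pi c_1(L)$, that a solution minimizes $\cM$. He later treated all weights and all classes \cite{L2,L3}. When $\T$ is maximal, existence is now known to be equivalent to coercivity of $\cM$ modulo $\T^\C$ \cite{AJL,DJL,HL,JP}. These results do not say when $\cM$ is bounded below in a class which contains no solution. For such classes, Donaldson's picture \cite{Don} suggests that a minimizing sequence may break $X$ into singular or complete pieces, each carrying a solution. We prove that a solution on such a limit still minimizes the functional of $X$.

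\begin{defn}\label{d:family}
A \emph{family} is a proper holomorphic map $\pi:\cX\to\mathbb D$ from a normal complex space onto the unit disc, with connected $n$-dimensional fibres $X_\tau$, together with a holomorphic $\T$-action preserving the fibres and an invariant K\"ahler form $\Omega$ with momentum map $\mu$, such that
\begin{enumerate}
\item[(a)] over $\tau\neq0$, the space $\cX$ is smooth, $\pi$ is a submersion and $\mu(X_\tau)=\Pi$;
\item[(b)] $K_\cX$ is $\mathbb Q$-Cartier and the pair $(\cX,X_0)$ is log canonical.
\end{enumerate}
We write $\omega_\tau=\Omega|_{X_\tau}$. The family is a \emph{degeneration} of $(X,\alpha)$ if $(X_\tau,[\omega_\tau])$ is equivariantly isomorphic to $(X,\alpha)$ for all $\tau\ne0$.
\end{defn}

Condition (b) says that $\cX$ is a $\mathbb Q$-Gorenstein smoothing of a semi-log canonical variety. These are the singularities allowed by K-semistability \cite{Od}. In particular $X_0$ is reduced, and its singular set $Z$ consists of double normal crossings outside an invariant analytic subset $Z'\subset Z$ of dimension at most $n-2$, see \cite[\S4.1]{KM}.

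Fix an equivariant resolution $q:Y\to X_0$, obtained from the normalization by blow-ups over $Z'$, such that $F=q^{-1}(Z')$ and $D+F=q^{-1}(Z)$ are simple normal crossing divisors. Let $|s_D|,|s_F|\le e^{-1}$ be invariant norms of their defining sections. Let $\omega_{\log}$ be a Hermitian metric on $T_Y(-\log(D+F))$, and put $h=(-\log|s_Ds_F|)^{1/4}$.

\begin{defn}\label{d:mod}
The space $\cK_0$ of potentials of \emph{moderate growth} consists of the smooth invariant functions $u$ on $\reg=X_0\setminus Z$ such that, for some $C$,
\begin{equation}\label{mod}
|u|\le Ch,\qquad 0<\omega_0+dd^cu\le e^{Ch}\,|s_F|^{-C}\,\omega_{\log}.
\end{equation}
\end{defn}

This includes orbifold metrics, and metrics of Poincar\'e type on normal crossing varieties. On a normal $X_0$ it includes every metric with bounded potential which grows at most polynomially near $Z$. No lower bound on the metric and no bound on its curvature is required. The Chen--Tian formula defines a weighted Mabuchi functional $\cM_0$ on $\cK_0$ with $\cM_0(0)=0$, see Section~\ref{s:central}.

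\begin{thm}\label{main}
Let $(\cX,\Omega)$ be a degeneration of $(X,\alpha)$, and suppose that $\omega_*=\omega_0+dd^cu_*$, with $u_*\in\cK_0$, is a $(v,w)$-cscK metric on $\reg$. Then $u_*$ minimizes $\cM_0$, the functional $\cM$ of $(X,\alpha)$ is bounded below, and
\[
\inf\cM=\liminf_{\tau\to0}\cM(\omega_\tau)+\cM_0(u_*).
\]
Moreover, there is a minimizing sequence for $\cM$, placed on fibres $X_{\tau_k}$ with $\tau_k\to0$, which converges to $\omega_*$ smoothly on compact subsets of $\reg$ and without loss of volume.
\end{thm}

For $\cX=X\times\mathbb D$ this is the minimization theorem of \cite{L1,L2,L3}, which our proof does not use. For nontrivial degenerations, the earlier results we know of concern the unweighted functional. Chen \cite{ChenIV} and Tosatti \cite{To} obtained the lower bound for a smooth cscK central fibre, and C.~Li \cite{Li} obtained it in the anticanonical class of a K-semistable Fano manifold. Recently Tian--Zhang \cite[\S3]{TZ} treated a projective bundle which breaks into two cusped pieces, by means of the Calabi ansatz. Their example has an irrational polarization on $X_0$, which is one reason to allow arbitrary K\"ahler forms $\Omega$.

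Theorem~\ref{main} rests on a statement in which no special metric appears. For a family and $\tau\neq0$, let $\cM_\tau$ be the functional on invariant $\omega_\tau$-K\"ahler potentials given by \eqref{dM} and $\cM_\tau(0)=0$. For all $\tau\in\mathbb D$ put $m(\tau)=\inf\cM_\tau\in[-\infty,0]$.

\begin{thm}\label{inf}
For every family,
\[
m(0)=\limsup_{\tau\to0,\ \tau\neq0}m(\tau)=\lim_{r\to0}\frac1{2\pi}\int_0^{2\pi}m(re^{it})\,dt .
\]
In particular, for a degeneration of $(X,\alpha)$, the functional $\cM_0$ is bounded below if and only if $\cM$ is bounded below and $\liminf_{\tau\to0}\cM(\omega_\tau)<\infty$.
\end{thm}

The number $m(0)$ is also the infimum over smooth K\"ahler potentials of $X_0$ (Lemma~\ref{l:cont}). Thus $\cM$ is bounded below whenever $X$ degenerates to a log terminal variety whose weighted Mabuchi functional is coercive modulo automorphisms or has a finite energy minimizer, as in \cite{PT,FHX}. No growth condition is needed for this. Pan--T\^o--Trusiani \cite{PTT} proved semicontinuity of the unweighted functional, and openness of its coercivity, in families with log terminal fibres. Here $X_0$ need not be normal, and it usually has more automorphisms than $X$.

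Our application completes the description of ruled surfaces in \cite{L1}. Let $X=\mathbb P(\mathcal O\oplus\mathcal L)$ over a curve of genus at least $2$, with $\deg\mathcal L>0$. Up to scale its K\"ahler classes form a ray $\alpha_\kappa$, $\kappa>1$, and each has a distinguished pair of cKEM weights with vanishing Futaki invariant. By \cite{KT,L1}, there is $\kappa_0>1$ such that $\alpha_\kappa$ contains a solution exactly when $\kappa>\kappa_0$.

\begin{cor}\label{ruled}
For these classes and weights, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cM$ is bounded below on $\alpha_\kappa$;
\item[\rm(b)] $(X,\alpha_\kappa)$ has a degeneration satisfying the hypothesis of Theorem~\ref{main};
\item[\rm(c)] $\kappa\ge\kappa_0$.
\end{enumerate}
\end{cor}

One would like (a) and (b) to be equivalent on every manifold. For general weights this is false, as we show in Section~\ref{s:converse}. We do not know whether it holds for the cKEM weights, nor how far \eqref{mod} can be relaxed.

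\subsection*{Outline of the paper}
Section~\ref{s:smooth} constructs smooth families of potentials along which the functional is almost subharmonic. This is a version of the theorem of Berman--Berndtsson \cite{BB}. We use Chen's approximate geodesics \cite{Chen00}, with an extra exponential factor suggested by the truncation in \cite{BB}. Section~\ref{s:central} concerns $X_0$ alone. We show that $u_*$ minimizes $\cM_0$ by reducing to nonnegative, compactly supported perturbations; compactly supported geodesics are also used by Yao \cite{Yao} on ALE manifolds. We then regularize bounded potentials of finite entropy. Section~\ref{s:proof} carries a potential from the smooth fibres to $X_0$, as is done along a geodesic ray in \cite{ChenIV,To}, and proves both theorems. Section~\ref{s:ruled} contains the examples.

\section{The weighted Mabuchi functional on the smooth fibres}\label{s:smooth}

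In this section we estimate the Laplacian of the functional over the base, and deduce a one-sided slope inequality. We extend $v>0$ and $w$ smoothly to $\mathfrak t^*$, use $d^c\phi=-d\phi\circ J$, and sum over repeated indices $a$. All potentials and forms are $\T$-invariant.

\subsection{The Chen--Tian formula}
An \emph{equivariant form} is a closed real $(1,1)$-form $\theta$ with a map $\mu_\theta$ to $\mathfrak t^*$ such that $\iota_{\xi_a}\theta=-d\mu^a_\theta$. We give $dd^c\phi$ the momenta $d^c\phi(\xi_a)$. For a volume form $\sigma$, or a fibrewise volume form in a family, we give $\Theta_\sigma:=dd^c\log\sigma$ the momenta $(\mathcal L_{-J\xi_a}\sigma)/\sigma$.

For equivariant forms $\theta,\Omega$ on a manifold of dimension $N$, and $g\in C^\infty(\mathfrak t^*)$, put
\[
B_g(\theta,\Omega)=g(\mu_\Omega)\,\theta\wedge\Omega^{[N-1]}+g_a(\mu_\Omega)\mu_\theta^a\,\Omega^{[N]}.
\]
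This is the derivative of $g(\mu_\Omega)\Omega^{[N]}$ in the direction $\theta$. Since $B_g(dd^c\phi,\Omega)=d\big(g(\mu_\Omega)\,d^c\phi\wedge\Omega^{[N-1]}\big)$, we have
\begin{equation}\label{sym}
\int\psi\,B_g(dd^c\phi,\Omega)=-\int g(\mu_\Omega)\,d\psi\wedge d^c\phi\wedge\Omega^{[N-1]}=\int\phi\,B_g(dd^c\psi,\Omega)
\end{equation}
if $\phi$ or $\psi$ has compact support. No positivity is needed here.

On a compact $n$-fold with an equivariant form $\omega$ and a volume form $\sigma$, write $\omega_\phi=\omega+dd^c\phi$, with momentum map $\mu_\phi$, and set
\[
\MA_v(\phi)=v(\mu_\phi)\omega_\phi^{[n]},\qquad \beta(\phi)=B_v(\Theta_\sigma,\omega_\phi)+w(\mu_\phi)\omega_\phi^{[n]},
\]
\begin{equation}\label{CT}
H(\phi)=\int\log\frac{\MA_v(\phi)}{\sigma}\,\MA_v(\phi),\qquad L(\phi)=\int_0^1\!\!\int\phi\,\beta(s\phi)\,ds,\qquad M=H+L .
\end{equation}
By \eqref{sym}, the functional $E_g(\phi)=\int_0^1\!\int\phi\,g(\mu_{s\phi})\omega_{s\phi}^{[n]}ds$ has differential $g(\mu_\phi)\omega_\phi^{[n]}$. Now $L-E_w$ is the derivative of $E_v$ when $\omega$ moves in the direction $\Theta_\sigma$, so $dL=\beta$. Expanding the definition gives
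\[
\Scal_v(\omega_\phi)\,\omega_\phi^{[n]}=-B_v(\Theta_{\MA_v(\phi)},\omega_\phi).
\]
Hence $M-M(0)$ is the weighted Mabuchi functional, as in \cite{L2}. If $\pm\Theta_\sigma\le C\omega$, the momenta are bounded and $\omega,\omega_\phi,\omega_\psi\ge0$, integration along a segment gives
\begin{equation}\label{lip}
|L(\phi)-L(\psi)|\le C'\int|\phi-\psi|\ \omega_{(\phi+\psi)/3}^n .
\end{equation}

\subsection{Almost subharmonicity}
Let $\pi$ be a proper holomorphic submersion onto an open subset of $\C$, with a fibrewise $\T$-action, an equivariant form $\Omega$ and a fibrewise volume form $\sigma$. We write $H_\tau,L_\tau,M_\tau$ for the functionals \eqref{CT} of the fibre $X_\tau$, and put
\[
\gamma=dd^c|\tau|^2,\qquad \Xi=B_v(\Theta_\sigma,\Omega)+w(\mu)\Omega^{[n+1]}.
\]

\begin{lem}\label{l:second}
Suppose that $\hO=\Omega+dd^c\Phi$ is positive on the fibres. Let $\hat\mu$ be its momentum map, and let $\mathring S$ be the function $\Scal_v(\hO|_{X_\tau})-w(\hat\mu)$. Then
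\[
dd^cM_\tau(\Phi)\ge-\pi_*\big(\mathring S\,\hO^{[n+1]}\big)-\pi_*\Xi .
\]
\end{lem}

\begin{proof}
If $\eta$ is a test function on the base, the momenta of $dd^c\eta$ vanish. So \eqref{sym} on the total space gives, for every $\psi$ and every equivariant form $\Omega$,
\begin{equation}\label{push}
dd^c\int_{X_\tau}\psi\,g(\mu_\Omega)\Omega^{[n]}=\pi_*B_g(dd^c\psi,\Omega).
\end{equation}
Applying this to $\Phi$ and $\Omega+s\,dd^c\Phi$ and integrating in $s$, we get
\[
dd^cE_g(\Phi)=\pi_*\big(g(\hat\mu)\hO^{[n+1]}-g(\mu)\Omega^{[n+1]}\big).
\]
We use this for $g=w$, its derivative in the direction $\Theta_\sigma$ for $g=v$, and \eqref{push} for the entropy. The result is
\begin{equation}\label{ddcM}
dd^cM_\tau(\Phi)=\pi_*\big(B_v(\Theta_{\MA_v(\Phi)},\hO)+w(\hat\mu)\hO^{[n+1]}\big)-\pi_*\Xi .
\end{equation}

Define $c$ by $\hO^{[n+1]}=c\,\hO^{[n]}\wedge\gamma$. In coordinates $(z,\tau)$ with $\hO=dd^c\psi$, we have $c=\psi_{\tau\bar\tau}-\psi^{\bar ji}\psi_{\tau\bar j}\psi_{i\bar\tau}$. At a given point we can arrange $\psi_{i\bar j}=\delta_{ij}$ and $\psi_{\tau\bar j}=0$. There,
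\begin{equation}\label{point}
B_v(\Theta_{\MA_v(\Phi)},\hO)=\Big(v\cdot\big(\log v(\hat\mu)+\log\det\psi_{i\bar j}\big)_{\tau\bar\tau}-c\,\Scal_v\Big)\hO^{[n]}\wedge\gamma .
\end{equation}
Direct differentiation gives the identity underlying Schumacher's formula \cite{Sch},
\[
(\log\det\psi_{i\bar j})_{\tau\bar\tau}=\sum_k\psi_{k\bar k\tau\bar\tau}-\sum_{j,k}|\psi_{\tau\bar jk}|^2=\sum_kc_{k\bar k}+\sum_{j,k}|\psi_{\tau\bar j\bar k}|^2 .
\]
Next, $\hat\mu^a_\tau=0$ at the point, and $dd^c\hat\mu^a=\mathcal L_{-J\xi_a}\hO$. The flow of $J\xi_a$ is holomorphic and preserves $\pi$, and the first variation of $c$ at the point is the $\tau\bar\tau$-component of the variation of $\hO$. Thus $\hat\mu^a_{\tau\bar\tau}=d^cc(\xi_a)$.

The first term in the bracket of \eqref{point} is therefore at least $v\sum_k c_{k\bar k}+v_a\,d^cc(\xi_a)$. This is the density of $B_v(dd^cc,\hO|_{X_\tau})$ on the fibre, whose integral is zero. The lemma follows from \eqref{ddcM}.
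\end{proof}

We shall use the following theorem of Guan--Li \cite[Theorem 1.1]{GL}. On a compact K\"ahler manifold $(\cY,\Omega')$ of dimension $N\geq2$ with nonempty smooth boundary, the problem
\[
(\Omega'+dd^cU)^N=\Psi(y,U)\,\Omega'^N,\qquad \Omega'+dd^cU>0,\qquad U|_{\partial\cY}=0,
\]
with $\Psi>0$ smooth, has a solution smooth up to the boundary as soon as it has a smooth admissible subsolution. No monotonicity of $\Psi$ in $U$ is assumed.

\begin{prop}\label{p:approx}
Let $S\subset\C$ be a closed disc or annulus centred at $0$. Let $\pi:\cY\to S$ be a $\T$-invariant holomorphic map from a compact $(n+1)$-fold with boundary $\pi^{-1}(\partial S)$, which is a submersion over $S\setminus\{0\}$. Let $\Omega'$ be an equivariant K\"ahler form on $\cY$. There is $C$ such that, for all small $\varepsilon>0$, some smooth invariant function $U\ge0$ vanishing on $\partial\cY$ has the following properties:
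\begin{enumerate}
\item[\rm(a)] $\hO=\Omega'+dd^cU>0$ and $\hO^{n+1}\le\varepsilon\,\Omega'^{n+1}$;
\item[\rm(b)] the positive part of $\pi_*(\mathring S\,\hO^{[n+1]})$ has mass at most $C\varepsilon$ on $S\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $N=n+1$ and $\Theta'=\Theta_{\Omega'^N}$, and choose $k>0$ with $\Theta'+k\Omega'\ge0$. We solve
\begin{equation}\label{MAeq}
\hO^N=\varepsilon e^{-kU}\Omega'^N,\qquad U\geq 0,\qquad U|_{\partial\cY}=0 .
\end{equation}
Apply the theorem above with $\Psi=\varepsilon e^{-k\chi(U)}$, where $\chi\ge-1$ is smooth and $\chi(x)=x$ for $x\ge0$. If $\varepsilon e^k\le1$, then $0$ is a subsolution and every solution is nonnegative by comparison. So \eqref{MAeq} holds. Since $\mathrm{tr}_{\Omega'}dd^cU\ge-N$, we also have $U\le C$.

The solution is unique for small $\varepsilon$, and hence invariant. Indeed, let $U'$ be another one, put $d=\sup|U-U'|$ and $s=2k\varepsilon^{1/N}d\leq 1$. By concavity of $\det^{1/N}$,
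\[
\Big(\frac{(\Omega'+(1-s)dd^cU)^N}{\Omega'^N}\Big)^{1/N}\ge\varepsilon^{1/N}e^{-kU/N}+\frac s2\ge\varepsilon^{1/N}e^{-kU'/N}.
\]
Thus $(1-s)U\le U'$. By symmetry $d\le Cs$, which forces $d=0$.

It remains to prove (b). On a smooth fibre, put $\hat\omega=\hO|_{X_\tau}$ and $v=v(\hat\mu)$. Equation \eqref{MAeq} gives the identity of equivariant forms
\[
\Theta_{v\hat\omega^{[n]}}=dd^c\log(v/c)+(\Theta'+k\Omega')-k\hat\omega .
\]
The image of $\hat\mu$ does not depend on $U$, so the last two terms contribute at least $-C\hat\omega^{[n]}$ to $B_v(\,\cdot\,,\hat\omega)$. By \eqref{sym},
\begin{align*}
-\int_{X_\tau}c\,\mathring S\,\hat\omega^{[n]}&\ge\int_{X_\tau}c\,\Big(v\,|d\log c|^2-v\,\langle d\log c,d\log v\rangle-C\Big)\hat\omega^{[n]}\\
&\ge-C\int_{X_\tau}c\,\big(1+|d\log v|^2\big)\hat\omega^{[n]}.
\end{align*}
Here $|d\log v|^2\le C\sum_a|\xi_a|^2_{\hO}\le C\,\mathrm{tr}_{\Omega'}\hO$. By (a), the mass in (b) is at most
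\[
C\varepsilon\int_\cY(1+\mathrm{tr}_{\Omega'}\hO)\,\Omega'^N .
\]
This integral is bounded, because the outward normal derivative of $U$ is nonpositive.
\end{proof}

\subsection{A one-sided inequality}
The next lemma can also be read off from the slope inequality of \cite{BB,L3}. Its point is that the curvature only matters on the support of $\phi$. It does not use \eqref{norm}.

\begin{lem}\label{l:oneside}
Let $\omega$ be an equivariant K\"ahler form on a compact $n$-fold $Y$, and let $\phi\ge0$ be a K\"ahler potential. Then
\[
M(\phi)-M(0)\ge-\int_Y\phi\,\big(\Scal_v(\omega)-w(\mu)\big)^+\omega^{[n]}.
\]
\end{lem}

\begin{proof}
Let $\cY=Y\times\{0\le t\le1\}$, where $t=\log|\tau|$. Pull back $\Omega=\omega$ and $\sigma$ from $Y$, so that $\Xi=0$. For $A$ large and $\underline\Phi=t\phi+At(t-1)$, the form $\Omega'=\Omega+dd^c\underline\Phi$ is K\"ahler. Put $\Phi=\underline\Phi+U$, with $U$ from Proposition~\ref{p:approx}.

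As $\Phi$ is subharmonic in $\tau$, we have $\Phi\le t\phi$. By (a), $\phi\geq 0$ and comparison, we have $\Phi\ge C\varepsilon\,t(t-1)$. Hence $-C\varepsilon\le\partial_t\Phi\le\phi$ at $t=0$. Let $\overline M(t)$ be the mean of $M_\tau(\Phi)$ on $|\tau|=e^t$. Lemma~\ref{l:second}, (b) and \eqref{dM} give
\[
\overline M(1)-\overline M(0)\ge\overline M{}'(0)-C\varepsilon\ge-\int_Y\phi\,\big(\Scal_v(\omega)-w(\mu)\big)^+\omega^{[n]}-C'\varepsilon .
\]
Let $\varepsilon\to0$.
\end{proof}

\section{The weighted Mabuchi functional on the singular fibre}\label{s:central}

In this section we define $\cM_0$, prove that $(v,w)$-cscK metrics of moderate growth minimize it, and show that bounded weak potentials do not lower its infimum.

Fix a family and an invariant smooth Hermitian metric on $K_\cX$. It determines a volume form on $\cX\setminus Z$, which we write as $\sigma\wedge\gamma$. Over $|\tau|\le1/2$ we have $\pm\Theta_\sigma\le C\Omega$. The form $\Theta_\sigma$ and its momenta are smooth on equivariant resolutions. By adjunction at the double points,
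\begin{equation}\label{sigma0}
\sigma_0=|s_D|^{-2}\prod_i|s_{F_i}|^{2a_i}\,dV\quad\text{on }Y,
\end{equation}
where the $F_i$ are the components of $F$, $a_i\in\mathbb Q$, and $dV$ is a smooth volume form. We define $H_0,L_0,M_0$ by \eqref{CT}, integrating over $\reg$, and put $\cM_0=M_0-M_0(0)$. Convergence is part of Lemma~\ref{l:cont}.

\subsection{Potentials of moderate growth}
The form $\omega_0$ is semipositive and big on each component of $Y$. By the construction of $Y$, there are invariant functions $\lambda\le\lambda'\le-1$, with logarithmic poles along all components of $D+F$ and of $F$ respectively, such that $\omega_0+dd^c\lambda$ and $\omega_Y:=\omega_0+dd^c\lambda'$ extend to K\"ahler forms on $Y$. Put
\[
W=|\lambda|^{1/4}+|\lambda'| .
\]
Then \eqref{mod} reads $|u|\le C|\lambda|^{1/4}$ and $0<\omega_u\le e^{CW}\omega_{\log}$. The interior gradient estimate for the Laplacian, on balls of fixed radius in logarithmic coordinates, gives in addition
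\begin{equation}\label{grad}
du\wedge d^cu\le e^{C'W}\omega_{\log}.
\end{equation}

\begin{lem}\label{l:tail}
Let $u$ be a K\"ahler potential on $\reg$ with $|u|\le C_1|\lambda|^{1/4}$. Then $u\le C$ and
\[
\int_{\{\lambda\le-R\}}W\,\omega_u^n\le CR^{-1/8}\qquad(R\ge1),
\]
where $C$ depends on $u$ only through $C_1$.
\end{lem}

\begin{proof}
We first show that an $\omega_0$-psh function $\phi$ on $Y$ with $|\phi|\le A$, $A\ge1$, satisfies
\begin{equation}\label{cap}
\int_{\{\lambda\le-R\}}\omega_\phi^n\le\frac{CA}R,\qquad\int_{\{\lambda'\le-R\}}\omega_\phi^n\le\frac{CA^2}{R^2}.
\end{equation}
We may assume $t:=5A/R\le1$. For $\psi=t\max(\lambda',-R)+3A$ we have
\[
\{\lambda'\le-R\}\subset\{\psi<\phi\}\subset\{\lambda'<-2R/5\}.
\]
By the comparison principle, the second integral in \eqref{cap} is at most
\[
\int_Y\omega_0^n-\int_{\{\lambda'\ge-2R/5\}}\big((1-t)\omega_0+t\omega_Y\big)^n .
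\]
The class $[\omega_0-\omega_Y]$ is a combination of the $F_i$, and $[\omega_0]^{n-1}\cdot F_i=0$ because $\dim Z'\le n-2$. The set $\{\lambda'<-2R/5\}$ has exponentially small volume. So the last expression is $O(t^2)$. The same argument for $\lambda$ gives $O(t)$. This proves \eqref{cap}.

The function $(1-\varepsilon)u+\varepsilon\lambda$ tends to $-\infty$ along $D+F$, so it is $\omega_0$-psh on $Y$. Its supremum is then controlled by its values on a fixed compact subset of $\reg$. Letting $\varepsilon\to0$ gives $u\le C$.

Near the shell $S_k=\{2^k\le|\lambda|<2^{k+1}\}$ we have $u=\max(u,-A)$ with $A=C2^{k/4}$. By \eqref{cap}, the mass of $S_k$ is at most $C2^{-3k/4}$, and
\[
\int_{S_k}W\omega_u^n\le C2^{-k/2}+C\int_0^\infty\min\big(2^{-3k/4},\,2^{k/2}R^{-2}\big)\,dR\le C2^{-k/8}.
\]
It remains to sum over $k$.
\end{proof}

We say that $u_k\to u$ \emph{moderately} if the convergence is smooth on compact subsets of $\reg$ and \eqref{mod} holds with a constant independent of $k$. Let $\cK_0^c\subset\cK_0$ consist of the potentials equal to a single constant near $Z$. These are smooth K\"ahler potentials on $X_0$.

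We write $\rmax(x,y)=y+\chi(x-y)$, where $\chi$ is smooth, convex and equal to $\max(x,0)$ for $|x|\ge1$. Then $\rmax\ge\max$, and for K\"ahler potentials $\phi,\psi$,
\begin{equation}\label{rmax}
0<\omega_{\rmax(\phi,\psi)}\le\omega_\phi+\omega_\psi+C\,d(\phi-\psi)\wedge d^c(\phi-\psi).
\end{equation}

\begin{lem}\label{l:cont}
Every $u\in\cK_0$ is a moderate limit of elements of $\cK_0^c$, and $\int\omega_u^n=\int\omega_0^n$. The integrals defining $H_0$ and $L_0$ converge absolutely on $\cK_0$ and are continuous under moderate convergence. The estimate \eqref{lip} holds on $\cK_0$.
\end{lem}

\begin{proof}
Let $u_k=\rmax\big((1-\frac1k)u+\frac1k\lambda,\,-k^{1/3}\big)\in\cK_0^c$. We have $\min(|\lambda|/k,k^{1/3})\le|\lambda|^{1/4}$, and $d\lambda$ is bounded with respect to $\omega_{\log}$. So $u_k\to u$ moderately, by \eqref{grad} and \eqref{rmax}. An element of $\cK_0^c$ extends to a function on $\cX$, constant near $Z$, which is a K\"ahler potential on the nearby fibres. Hence $\mu_{u_k}$ and $\mu_u$ take values in $\Pi$.

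The integrand of $L_0$ is therefore bounded by $CW\omega_{u/2}^n$. For $H_0$, let $f=\MA_v(u)/\sigma_0$. By \eqref{mod} and \eqref{sigma0}, $\log f\le CW$. For the negative part we use
\begin{equation}\label{young}
f\log f\ge-Gf-e^{-G}\qquad(G\ge0)
\end{equation}
with $G=CW$, where $C$ is so large that $e^{-G}\sigma_0$ has finite mass. By Lemma~\ref{l:tail}, all the integrals in the statement, including the right side of \eqref{lip}, are uniformly small near $D+F$ along a moderately convergent sequence. This gives the continuity. The volume identity and \eqref{lip} hold on $\cK_0^c$ by Stokes' theorem on $Y$, and pass to the limit.
\end{proof}

\subsection{Singular $(v,w)$-cscK metrics are minimizers}

\begin{prop}\label{p:min}
Suppose that $\int_{X_0}\beta(0)=0$. If $u_*\in\cK_0$ defines a $(v,w)$-cscK metric $\omega_*$ on $\reg$, then $u_*$ minimizes $M_0$ on $\cK_0$.
\end{prop}

\begin{proof}
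First let $\phi\ge0$ have compact support in $\reg$, with $\omega_*+dd^c\phi>0$. Take $u_k\in\cK_0^c$ converging moderately to $u_*$. The forms $\omega_k=\omega_{u_k}+\frac1k\omega_Y$ are equivariant K\"ahler forms on $Y$. Near the support of $\phi$ they converge smoothly to $\omega_*$, together with their momenta.

Apply Lemma~\ref{l:oneside} to $\omega_k$ and $\phi$. The right side tends to $0$. By \eqref{dM}, the left side is an integral over the support of $\phi$, and it has the same limit as $M_0(u_k+\phi)-M_0(u_k)$. By Lemma~\ref{l:cont},
\begin{equation}\label{local}
M_0(u_*+\phi)\ge M_0(u_*).
\end{equation}

Now let $\psi\in\cK_0^c$. As $u_*$ is bounded above, there is a constant $A$ with $\psi+A>u_*+2$. Put
\[
\psi_k=\rmax\big((1-\tfrac1k)\psi+\tfrac1k\lambda+A,\ u_*\big).
\]
Then $u_*\le\psi_k\le C$, and $\psi_k=u_*$ near $D+F$ because $u_*=o(|\lambda|)$. So $M_0(\psi_k)\ge M_0(u_*)$ by \eqref{local}. By \eqref{grad} and \eqref{rmax}, $\psi_k\to\psi+A$ moderately. Therefore
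\[
M_0(u_*)\le M_0(\psi+A)=M_0(\psi)+A\int_{X_0}\beta(0)=M_0(\psi).
\]
Lemma~\ref{l:cont} extends this to all of $\cK_0$.
\end{proof}

\subsection{Regularization of bounded potentials}
Let $\phi$ be a bounded invariant $\omega_0$-psh function on $Y$ with $\omega_\phi^n$ absolutely continuous. Then $\mu_\phi$ is defined almost everywhere, and $\lambda\in L^1(\omega_\phi^n)$ by the Chern--Levine--Nirenberg inequality. So \eqref{CT} and \eqref{young} define $H_0(\phi)\in(-\infty,\infty]$.

On each component of $Y$ put $I(\phi,\psi)=\int(\phi-\psi)(\omega_\psi^n-\omega_\phi^n)$. By \cite[Theorem 1.8 and Lemma 1.9]{BBEGZ}, $I$ satisfies the triangle inequality up to a dimensional factor, and
\begin{equation}\label{bbegz}
\int d(\phi-\psi)\wedge d^c(\phi-\psi)\wedge\omega_u^{n-1}\le C\,I(\phi,\psi)^{2^{1-n}}\big(I(\phi,u)+I(\psi,u)\big)^{1-2^{1-n}}.
\end{equation}

\begin{prop}\label{p:reg}
Let $\psi_i\in\cK_0^c$ be uniformly bounded and converge locally uniformly on $\reg$ to $\phi$. Suppose that $L_0(\psi_i)\to\ell$, that $\omega_\phi^n$ is absolutely continuous and that $H_0(\phi)<\infty$. Then $\inf_{\cK_0}M_0\le H_0(\phi)+\ell$.
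\end{prop}

\begin{proof}
Write $\omega_\phi^{[n]}=f\,dV$. Since $|\log(\sigma_0/dV)|\le C|\lambda|$, the function $f$ lies in the Orlicz space $L\log L(dV)$. Choose smooth positive invariant functions $f_i\to f$ in that space, with the same integral as $f$ on each component. Let $\phi_i$ be the bounded solution of $\omega_{\phi_i}^{[n]}=f_i\,dV$ with $\int(\phi_i-\phi)\,dV=0$ on each component \cite{EGZ}. It is unique, hence invariant.

We recall why $\phi_i\in\cK_0$. The solutions $\phi^t$ of the corresponding equations for $\omega_0+t\omega_Y$ are bounded uniformly as $t\to0$ \cite{EGZ,EGZ2}. Following Tsuji \cite{Ts}, apply the Aubin--Yau inequality at a maximum point of
\[
\log\mathrm{tr}_{\omega_Y}(\omega_0+t\omega_Y+dd^c\phi^t)-A(\phi^t-\lambda'),\qquad A\gg1 .
\]
This bounds the trace by $Ce^{A|\lambda'|}$, uniformly in $t$. By the Evans--Krylov theorem, $\phi_i$ is a smooth K\"ahler potential on $Y\setminus F$, and $\omega_{\phi_i}\le Ce^{A|\lambda'|}\omega_Y$ with constants depending on $i$.

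By Skoda's uniform integrability theorem, $\phi_i-\phi$ is bounded in the exponential Orlicz space dual to $L\log L$. Hence
\[
I(\phi_i,\phi)=n!\int(\phi_i-\phi)(f-f_i)\,dV\longrightarrow0 .
\]
By \eqref{bbegz} with $u=0$, $d\phi_i\to d\phi$ in $L^2_{\rm loc}(\reg)$, and so $\phi_i\to\phi$ in $L^1(Y)$. Along a subsequence, $f_i\to f$ and $\mu_{\phi_i}\to\mu_\phi$ almost everywhere. The functions $f_i\log f_i$ and $|\lambda|f_i$ are uniformly integrable. Therefore $H_0(\phi_i)\to H_0(\phi)$.

It remains to show that $L_0(\phi_i)\to\ell$. By \eqref{cap} we have $I(\psi_i,\phi)\to0$, hence $I(\phi_i,\psi_i)\to0$. Put $g_i=|\phi_i-\psi_i|$ and $u_i=(\phi_i+\psi_i)/3$. The potentials $u_i$ and $u_i/2$ have bounded energy. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int g_i\,\omega_{u_i}^n\le\int g_i\,\omega_0^n+C\,I(u_i,0)^{1/2}\Big(\int dg_i\wedge d^cg_i\wedge\omega_{u_i/2}^{n-1}\Big)^{1/2}.
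\]
The right side tends to $0$ by \eqref{bbegz}. By \eqref{lip}, $L_0(\phi_i)-L_0(\psi_i)\to0$.
\end{proof}

\section{Boundedness of the weighted Mabuchi functional}\label{s:proof}

In this section we prove Theorems~\ref{main} and~\ref{inf}. The difficulty is that $\sigma_\tau$ may have unbounded mass as $\tau\to0$, so that entropy could be lost near $Z$.

\subsection{Uniform estimates near the singular set}
We work over $|\tau|\le1/2$. Let $\cY\to\cX$ be an equivariant resolution by blow-ups over $Z$, such that the preimage $E$ of $Z$ is a divisor and the central fibre has simple normal crossing support. There is an invariant function $\rho\le-1$, with logarithmic poles along all components of $E$, such that $\Omega_1=\Omega+dd^c\rho$ extends to an equivariant K\"ahler form on $\cY$.

The divisor $E$ lies in the central fibre, and $\sigma\wedge\gamma$ has zeros and poles of finite order along $E$. Hence
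\begin{equation}\label{crude}
|\rho|\le C\big|\log|\tau|\big|\quad\text{and}\quad\Omega_1^n\le e^{C|\rho|}\sigma_\tau\qquad\text{on }X_\tau,\ \tau\ne0 .
\end{equation}
As $\Xi$ is smooth on $\cY$, there is also $a>0$ with
\begin{equation}\label{Xi}
\int_{\{|\tau|\le r\}}|\Xi|\le Cr^a .
\end{equation}

\begin{lem}\label{l:unif}
For $\tau\ne0$, $R\ge1$ and a K\"ahler potential $\phi$ on $X_\tau$, with $f=\MA_v(\phi)/\sigma_\tau$, we have
\begin{align}
\int_{X_\tau}|\rho|\,\omega_\phi^n&\le C(1+\sup|\phi|),\label{cln}\\
\int_{X_\tau\cap\{\rho\le-R\}}(f\log f)^-\sigma_\tau&\le C(1+\sup|\phi|)\,R^{-1/2}.\label{neg}
\end{align}
If $\Psi$ is smooth on $\cX$, constant near $Z$, and $\Psi|_{X_0}\in\cK_0^c$, then $H_\tau(\Psi)$ and $L_\tau(\Psi)$ are continuous at $\tau=0$.
\end{lem}

\begin{proof}
The set $Z$ is covered by $O(t^{2-2n})$ balls of radius $t$. By Lelong's monotonicity, $X_\tau$ has volume $O(t^{2n})$ in a ball of radius $2t$, uniformly in $\tau$. So the $t$-neighbourhood of $Z$ meets $X_\tau$ in volume $O(t^2)$. Since $|\rho|\le C(1+|\log\mathrm{dist}(\cdot,Z)|)$, we get
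\begin{equation}\label{vol}
\int_{X_\tau\cap\{\rho\le-R\}}|\rho|\,\omega_\tau^n\le Ce^{-R/C}.
\end{equation}
As $\rho$ is $\omega_\tau$-psh, integration by parts gives
\[
\int|\rho|\,\omega_\phi^n\le\int|\rho|\,\omega_\tau^n+n\,\mathrm{osc}(\phi)\int\omega_\tau^n .
\]
This proves \eqref{cln}.

Near a point of the central fibre of $\cY$, choose coordinates with $\tau=z_0^{b_0}\cdots z_l^{b_l}$. Two components of the strict transform of $X_0$ could only meet inside $E$, which normal crossings exclude. So we may assume that $z_1,\dots,z_l$ define components of $E$. Log canonicity says that $|\tau|^{-2}\sigma\wedge\gamma$ has at most logarithmic poles along the central fibre. Thus
\[
\sigma_\tau\le C\prod_{j=1}^l\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2}\prod_{j=l+1}^ni\,dz_j\wedge d\bar z_j .
\]
Since $|\rho|\ge C^{-1}\big(1+\sum_{j=1}^l|\log|z_j||\big)$ and $l\le n$, it follows that
\[
\int_{X_\tau}|\rho|^{-n-1}\sigma_\tau\le C .
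\]
Now \eqref{neg} follows from \eqref{young} with $G=(n+2)\log|\rho|$, together with \eqref{cln}.

For the last assertion, the integrands converge locally uniformly away from $Z$. Their integrals near $Z$ are uniformly small by \eqref{crude}, \eqref{vol} and \eqref{neg}.
\end{proof}

\subsection{Carrying a potential to the singular fibre}

\begin{prop}\label{p:key}
There is a constant $C_0$ with the following property. Let $0<r\le1/2$, and let $\varphi$ be a smooth invariant function on $\pi^{-1}\{|\tau|=r\}$ which is a K\"ahler potential on each fibre. Let $\overline M$ be the mean of $M_\tau(\varphi)$ on that circle. Then
\[
\inf_{\cK_0}M_0\le\overline M+C_0r^a .
\]
\end{prop}

\begin{proof}
We work over $|\tau|\le r$. Constants $C,C_1$ may depend on $r$ and $\varphi$, but not on the index $j$ below.

\smallskip
\emph{Step 1: extensions of $\varphi$.}
Extend $\varphi$ to the fibres near the circle. Let $\eta(\tau)\in[0,1]$ vanish near the circle and equal $1$ outside a thin collar. For $A$ large, the function $\underline\Phi=(1-\eta)\varphi+A(|\tau|^2-r^2)$ satisfies $\Omega+dd^c\underline\Phi\ge C^{-1}\Omega$. So for large $j$ the form
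\[
\Omega_j'=\Omega+dd^c(\underline\Phi+\eta\rho/j)
\]
extends to a K\"ahler form on $\cY$, and $\Omega_j'\le C\Omega_1$. Apply Proposition~\ref{p:approx} to it, with $\varepsilon\le1/j$ so small that the mass in (b) is at most $1/j$. The resulting functions $U_j$ are uniformly bounded, since $U_j\geq0$ and $\mathrm{tr}_{\Omega_1}dd^cU_j\ge-C$. The functions $\Phi_j=\underline\Phi+\eta\rho/j+U_j$ are K\"ahler potentials on $\cX\setminus Z$ with boundary values $\varphi$, and
\begin{equation}\label{Phi}
|\Phi_j-\rho/j|\le C_1,\qquad(\Omega+dd^c\Phi_j)^{n+1}\le(C/j)\,\Omega_1^{n+1}.
\end{equation}

Fix $s\in(0,1)$. For $j$ large and every $i$, the function
\[
(1-s)\Phi_i+s(\rho-C_1)-\Phi_j
\]
tends to $-\infty$ at $Z$ and is nonpositive on the boundary. At an interior maximum we would have $\Omega+dd^c\Phi_j\ge s\Omega_1$, contrary to \eqref{Phi}. Hence $\Phi_i-\Phi_j\le s(2C_1+|\rho|)$. It follows that $\Phi_j$ converges locally uniformly on $\cX\setminus Z$ to a continuous function $\Phi$ with $|\Phi|\le C_1$. Its restriction $\phi$ to $\reg$ extends to a bounded $\omega_0$-psh function on $Y$.

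\smallskip
\emph{Step 2: choice of fibres.}
By \eqref{crude} and \eqref{Phi},
\[
\sup_{X_\tau}|\Phi_j|\le C\big(1+|\log|\tau||/j\big).
\]
This bounds $L_\tau(\Phi_j)$ by \eqref{lip}. Moreover $\Omega+dd^c\Phi_j$ is smooth on $\cY$, so \eqref{crude} and \eqref{cln} bound $H_\tau(\Phi_j)$ from above. If $\overline M_j(t)$ is the mean of $M_\tau(\Phi_j)$ on $|\tau|=e^t$, we obtain
\[
\overline M_j(t)\le A_j+C|t|/j
\]
for some constants $A_j$. In particular $\limsup_{t\to-\infty}\overline M{}_j'(t)\ge-C/j$.

By Lemma~\ref{l:second}, Proposition~\ref{p:approx}(b) and \eqref{Xi}, for $t'<t$ we have
\[
\overline M{}_j'(t)\ge\overline M{}_j'(t')-C/j-aC_0e^{at},
\]
where $C_0$ depends only on the constants in \eqref{Xi}. Thus $\overline M{}_j'(t)\ge-C/j-aC_0e^{at}$. Integrating from $-\sqrt j$ to $\log r$, we find points $\tau_j$ with $|\tau_j|=e^{-\sqrt j}$ such that $\phi_j=\Phi_j|_{X_{\tau_j}}$ satisfies
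\begin{equation}\label{seq}
|\phi_j|\le C,\qquad\limsup_jM_{\tau_j}(\phi_j)\le\overline M+C_0r^a .
\end{equation}

\smallskip
\emph{Step 3: the energy.}
Put $\Psi_i=\rmax(\Phi_i,-C_1-2)$. These functions are uniformly bounded, constant near $Z$, and equal to $\Phi_i$ on $\{\rho\ge-i\}$. Their restrictions $\psi_i$ to $X_0$ lie in $\cK_0^c$ and converge locally uniformly to $\phi$. By \eqref{lip} and Lemma~\ref{l:unif}, for every $R\geq1$,
\[
\limsup_j|L_{\tau_j}(\phi_j)-L_0(\psi_i)|\le C\sup_{\{\rho\ge-R\}}|\Phi-\Psi_i|+C/R .
\]
Letting $i\to\infty$ and then $R\to\infty$, we see that $L_{\tau_j}(\phi_j)$ and $L_0(\psi_i)$ converge to a common limit $\ell$.

\smallskip
\emph{Step 4: the entropy.}
Let $f_j=\MA_v(\phi_j)/\sigma_{\tau_j}$. By \eqref{seq} and \eqref{neg}, the integrals $\int|f_j\log f_j|\,\sigma_{\tau_j}$ are bounded.

Work in product charts for $\pi$ around points of $\reg$. There $\omega_{\phi_j}^n\to\omega_\phi^n$ by uniform convergence, and the densities are uniformly integrable. So $\omega_\phi^n$ is absolutely continuous, and the densities converge weakly in $L^1$. Convergent sequences of psh functions converge in $W^{1,1}_{\rm loc}$. Hence $v(\mu_{\phi_j})\to v(\mu_\phi)$ boundedly and in measure, and $f_j$ converges weakly in $L^1_{\rm loc}$ to $f=\MA_v(\phi)/\sigma_0$.

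Let $\zeta_R\in[0,1]$ be a continuous function of $\rho$, equal to $1$ on $\{\rho\ge-R\}$ and to $0$ on $\{\rho\le-R-1\}$. Convexity of $x\log x$ and \eqref{neg} give
\[
\int_{X_0}\zeta_R\,f\log f\,\sigma_0\le\liminf_jH_{\tau_j}(\phi_j)+CR^{-1/2}.
\]
Thus $H_0(\phi)\le\liminf_j H_{\tau_j}(\phi_j)$. By \eqref{seq}, $H_0(\phi)+\ell\le\overline M+C_0r^a$, and Proposition~\ref{p:reg} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{inf}}
Put $\tilde m(\tau)=\inf M_\tau=m(\tau)+M_\tau(0)$. Since $M_\tau(0)$ is continuous by Lemma~\ref{l:unif}, it suffices to treat $\tilde m$. A K\"ahler potential on a smooth fibre extends to the nearby fibres, and so does an element of $\cK_0^c$. By Lemmas~\ref{l:cont} and~\ref{l:unif}, $\tilde m$ is therefore upper semicontinuous, also at $0$.

Let $g>\tilde m$ be a continuous function on the circle $|\tau|=r$. Cover the circle by finitely many arcs, each carrying a smooth family of potentials with $M_\tau<g(\tau)$. Join consecutive families by linear interpolation over short subarcs. On these subarcs $M_\tau$ is bounded independently of their length. So we obtain boundary data $\varphi$ for which $\overline M$ exceeds the mean of $g$ by as little as we like. Apply Proposition~\ref{p:key} and let $g$ decrease to $\tilde m$. This gives
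\[
\tilde m(0)\le\frac1{2\pi}\int_0^{2\pi}\tilde m(re^{it})\,dt+C_0r^a .
\]
Together with $\limsup_{\tau\to0}\tilde m(\tau)\le\tilde m(0)$, this proves both equalities. For a degeneration we have
\begin{equation}\label{iso}
m(\tau)=\inf\cM-\cM(\omega_\tau)\qquad(\tau\ne0),
\end{equation}
which gives the last assertion. Note that when $\inf\cM$ is finite, \eqref{iso} shows that $\cM(\omega_\tau)$ does not depend on the identification of $X_\tau$ with $X$.\qed

\subsection{Proof of Theorem~\ref{main}}By \eqref{sym} and \eqref{norm}, $\int_{X_\tau}\beta(0)=0$ for $\tau\ne0$. By \eqref{vol} this also holds for $\tau=0$. Proposition~\ref{p:min} then gives $m(0)=\cM_0(u_*)>-\infty$. Theorem~\ref{inf} and \eqref{iso} give the lower bound and the formula for $\inf\cM$.

Choose $u_k\in\cK_0^c$ converging moderately to $u_*$, with extensions $\Psi_k$ as in Lemma~\ref{l:unif}. By Theorem~\ref{inf} we can choose $\tau_k\neq0$, as small as we wish, such that
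\[
|m(\tau_k)-m(0)|\le1/k,\qquad|\cM_{\tau_k}(\Psi_k)-\cM_0(u_k)|\le1/k .
\]
Since $\cM_0(u_k)\to m(0)$, the metrics $(\Omega+dd^c\Psi_k)|_{X_{\tau_k}}$ form a minimizing sequence. If $\tau_k\to0$ fast enough, they converge smoothly to $\omega_*$ on compact subsets of $\reg$. Finally $\int\omega_*^n=\int\omega_0^n=\alpha^n$ by Lemma~\ref{l:cont} and \eqref{vol}.\qed

\section{Ruled surfaces, and the converse}\label{s:ruled}

In this section we prove Corollary~\ref{ruled}, and we show that the converse of Theorem~\ref{main} fails for general weights.

\subsection{The Calabi ansatz}
Let $X=\mathbb P(\mathcal O\oplus\mathcal L)\to\Sigma$ be as in the Introduction, with $d=\deg\mathcal L$ and its fibrewise circle action. Following \cite[\S4]{L1}, consider the metrics
\begin{equation}\label{calabi}
g=d\,(z+\kappa)\,g_\Sigma+\frac{dz^2}{Q(z)}+Q(z)\,\theta^2,\qquad Q(\pm1)=0,\quad Q'(\pm1)=\mp2 .
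\end{equation}
Here $g_\Sigma$ has constant curvature, $\theta$ is a connection form on a circle bundle $N\to\Sigma$ with curvature $d\cdot\omega_\Sigma$, and $z\in[-1,1]$ is the momentum map. If $Q>0$ on $(-1,1)$, then \eqref{calabi} is a K\"ahler metric in $\alpha_\kappa$. The weights are $v=(z+b)^{-3}$ and $w=\mathrm{const}\cdot(z+b)^{-5}$, where $b>1$ solves $2b\kappa=1+b^2$.

Koca and T{\o}nnesen-Friedman \cite{KT} found a polynomial $P_\kappa$ of degree at most $4$ with the following properties, see \cite[\S4.1]{L1}. The function $Q=P_\kappa/(z+\kappa)$ satisfies the boundary conditions in \eqref{calabi}, and it solves the $(v,w)$-cscK equation wherever it is positive. The constant in $w$ is the one given by \eqref{norm}, because the equation is linear in $Q$ and its integral depends only on the boundary conditions. On $(-1,1)$ the polynomial is positive if $\kappa>\kappa_0$, and negative somewhere if $\kappa<\kappa_0$. If $\kappa=\kappa_0$, it is positive except for one double zero $z_0$.

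\subsection{Proof of Corollary~\ref{ruled}}
Theorem~\ref{main} shows that (b) implies (a). If $\kappa<\kappa_0$, then $\cM$ is unbounded below by \cite[\S4.2]{L1}, so (a) implies (c). If $\kappa>\kappa_0$, the trivial degeneration gives (b).

Let $\kappa=\kappa_0$. Consider the smooth toric K\"ahler surface $\mathcal S$, the blow-up of $\mathbb P^1\times\C$ at a fixed point, with momentum image
\[
\{(z,y):\ -1\le z\le1,\ \ y\ge\max(0,z-z_0)\}.
\]
Let $\cX$ be the part of $N\times_{\mathbb S^1}\mathcal S$ over $\mathbb D\subset\C$, where the circle acts with momentum $z$. Since $z+\kappa>0$, coupling the form of $\mathcal S$ with $d\,(z+\kappa)\,\omega_\Sigma$ by means of $\theta$ gives an invariant K\"ahler form $\Omega$ on $\cX$. On $X_\tau$, $\tau\neq0$, it has the form \eqref{calabi}. The total space is smooth, and $X_0$ is the transverse union of two ruled surfaces, with momentum intervals $[-1,z_0]$ and $[z_0,1]$. So $\cX$ is a degeneration of $(X,\alpha_\kappa)$, and $F=\emptyset$.

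On $\reg$, the profile $Q=P_\kappa/(z+\kappa)$ defines a $(v,w)$-cscK metric $\omega_*$ with two cusps, as in \cite{Sz,TZ}. Let $s$ be the logarithm of the fibre norm on one of the components, so that $dz/ds=Q(z)$. As we approach $D$, we have $z-z_0=O(1/|s|)$ for $\omega_*$, while $z-z_0$ decays exponentially for $\omega_0$. The potential $u_*$ of $\omega_*$ is a function of $s$, whose derivative is the difference of the two momenta. Hence $u_*=O(\log|s|)$. Also $\omega_*\le C\omega_{\log}$, since $Q$ is bounded. Thus $u_*\in\cK_0$, and (b) holds.\qed

\smallskip
For $\kappa=\kappa_0$ the infimum is not attained, by \cite[Corollary 1]{L1}.

\subsection{Failure of the converse}\label{s:converse}
Take $X=\mathbb P^1$ with momentum interval $[-1,1]$, and let
\[
Q_0(z)=A\,(1-z^2)\,e^{-|z|^{-1/2}}\sin^2(1/z),\qquad v=1,\qquad w=-Q_0'',
\]
where $A>0$ is chosen so that $Q_0'(\pm1)=\mp2$. The function $Q_0$ is smooth and has infinitely many zeros, and $\log Q_0$ is integrable.

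The invariant metrics are $dz^2/Q+Q\,dt^2$, with scalar curvature $-Q''$. Up to a positive factor and a constant, the toric formula of \cite{Don} reads
\[
\cM(Q)=\int_{-1}^1\Big(\frac{Q_0}Q-1-\log\frac{Q_0}Q\Big)dz\ge0 .
\]
The infimum is $0$, as one sees from $Q=Q_0+\varepsilon(1-z^2)^2$. So $\cM$ is bounded below, and every minimizing sequence $Q_k$ converges to $Q_0$ in measure.

Suppose that some degeneration satisfied the hypothesis of Theorem~\ref{main}, and take the minimizing sequence given there. As no volume is lost, the momentum map of $\omega_*$ pushes its area forward to a positive multiple of Lebesgue measure on $[-1,1]$. The curve $X_0$ has finitely many open $\C^*$-orbits. Their momentum images are open intervals, which must therefore cover all but finitely many points. On these intervals $Q_k=|\xi|^2$ converges locally uniformly to a positive function. This contradicts the fact that $Q_0$ has infinitely many zeros.

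\end{document}
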